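\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Lset}{\mathcal{L}}
\newcommand{\Mset}{\mathcal{M}}
\newcommand{\Cset}{\mathcal{C}}
\newcommand{\Dset}{\mathcal{D}}
\newcommand{\hS}{\hat{S}}
\newcommand{\hR}{\hat{R}}
\newcommand{\hY}{\hat{Y}}
\newcommand{\hW}{\hat{W}}
\newcommand{\hV}{\hat{V}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\kOS}{\textsf{Degree-Bounded $k$-Out-connected Subgraph}}
\newcommand{\ElC}{\textsf{Degree-Bounded Element-Connectivity Survivable Network}}

\title{Tight cost--degree trade-offs for degree-bounded\\ node-connectivity network design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

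\begin{abstract}
We study how much cost must be paid in node-connectivity network design when the degree bounds $b(v)$ may be exceeded by a factor $\lambda$. For every $\lambda\ge3$ we give polynomial time algorithms with bicriteria ratio $(\frac{\lambda}{\lambda-1},\lceil\lambda b(v)\rceil+3)$ for $k$-out-connectivity in digraphs, and $(\frac{2\lambda}{\lambda-1},\lceil\lambda b(v)\rceil+5)$ for element-connectivity in undirected graphs. For $\lambda=3$ the ratios are $(3/2,3b(v)+3)$ and $(3,3b(v)+5)$. They improve the ratios $(3,6b(v)+3)$ and $(3,6b(v)+5)$ of Ene and Vakilian. With an additive term that depends on $\lambda$ and on the largest requirement $k$, we obtain the same cost ratios for all $\lambda>1$ in digraphs, and for $1<\lambda\le2$ in undirected graphs. All these cost ratios equal the integrality gap of the biset LP. In particular, element-connectivity has no $(2,O(b(v)))$-approximation relative to this LP, although edge-connectivity does.
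\end{abstract}

\section{Introduction}\label{s:intro}

\subsection{Problem definition}

In both problems below we are given a graph $G=(V,E)$, edge costs $c\ge0$, and an integer bound $b(v)$ for each node $v$ in a set $B\subseteq V$.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{\emph{Degree-Bounded $k$-Out-connected Subgraph}}\\
The graph is directed and has a root $s$. Find a cheapest subgraph that has $k$ internally disjoint paths from $s$ to every other node, and in which each $v\in B$ has out-degree at most $b(v)$.
\end{minipage}}
\end{center}

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{\emph{Degree-Bounded Element-Connectivity Survivable Network}}\\
The graph is undirected, and each pair $u,v$ from a terminal set $T$ has an integer requirement $r(u,v)\ge0$. Find a cheapest subgraph in which each such pair is joined by $r(u,v)$ paths that share no edge and no non-terminal, and each $v\in B$ has degree at most $b(v)$.
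\end{minipage}}
\end{center}

We call these the \emph{directed case} and the \emph{undirected case}. In the former, ``degree'' means out-degree. In the latter, $k$ is the largest requirement. An algorithm has \emph{ratio} $(\alpha,\beta(b(v)))$ if, on each feasible instance, it finds in polynomial time a subgraph that meets the connectivity requirements, costs at most $\alpha$ times the optimum, and has degree at most $\beta(b(v))$ at each $v\in B$.

\subsection{Previous work}

\subsubsection{Edge-connectivity}

Jain~\cite{Jain} introduced iterative rounding and obtained ratio $2$ without degree bounds. Lau, Naor, Salavatipour, and Singh~\cite{LNSS} extended this to ratio $(2,2b(v)+3)$. After further work~\cite{LS,LV}, Lau and Zhou~\cite{LZ} reached $(2,\min\{b(v)+3k,\,2b(v)+2\})$. For rooted edge-connectivity in digraphs, Bansal, Khandekar, and Nagarajan~\cite{BKN} gave ratio $(1/\epsilon,\lceil b(v)/(1-\epsilon)\rceil+4)$ for $0<\epsilon<1/2$, together with a matching integrality gap.

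\subsubsection{Element-connectivity and node-connectivity}

Without degree bounds, the LP of the directed case is integral (see~\cite{Frank}), and the undirected case has ratio $2$~\cite{FJW}. With degree bounds, Nutov~\cite{Nutov} obtained $(O(\log k),O(2^k)b(v))$ for both. Fukunaga, Nutov, and Ravi~\cite{FNR} improved the directed ratio to
\[
\Bigl(\alpha,\ \alpha b(v)+\Bigl\lceil\tfrac{2(k-1)}{\alpha-1}\Bigr\rceil+1\Bigr)\qquad\text{for integers }\alpha\ge2,
\]
and the undirected ratio to
\[
\Bigl(\alpha,\ \alpha b(v)+\Bigl\lceil\tfrac{4(k+1)}{\alpha-2}\Bigr\rceil+4\Bigr)\qquad\text{for integers }\alpha\ge4.
\]
In the undirected case they also achieved degrees $2b(v)+O(k^2)$ with no bound on the cost. Ene and Vakilian~\cite{EV} removed the dependence on $k$, with ratios $(3,6b(v)+3)$ in the directed case and $(3,6b(v)+5)$ in the undirected case. To our knowledge, the ratios of \cite{FNR,EV} are the best known.

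\subsection{Our results}

In the ratios of \cite{FNR}, the cost factor and the degree factor grow together. We show that one can be traded for the other.

\begin{theorem}\label{t:dir}
Let $\lambda>1$ be rational and $\alpha=\frac{\lambda}{\lambda-1}$. Then {\kOS} has the following ratios.
\begin{itemize}
\item[\rm(i)] $(\alpha,\lceil\lambda b(v)\rceil+3)$ if $\lambda\ge3$.
\item[\rm(ii)] $(\alpha,\lambda b(v)+O(k))$ if $2\le\lambda<3$.
\item[\rm(iii)] $(\alpha,\lambda b(v)+O(k^4\alpha^{k+1}))$ if $1<\lambda<2$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:elem}
Let $\lambda>1$ be rational and $\alpha=\frac{2\lambda}{\lambda-1}$. Then {\ElC} has the following ratios.
\begin{itemize}
\item[\rm(i)] $(\alpha,\lceil\lambda b(v)\rceil+5)$ if $\lambda\ge3$.
\item[\rm(ii)] $(4,2b(v)+O(k))$, which is the case $\lambda=2$.
\item[\rm(iii)] $(\alpha,\lambda b(v)+O(k^4\alpha^{k+1}))$ if $1<\lambda<2$.
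\end{itemize}
\end{theorem}

Taking $\lambda=3$ halves the coefficient of $b(v)$ in both results of \cite{EV}, and also halves the cost ratio in the directed case. Large $\lambda$ gives cost ratios $1+\epsilon$ and $2+\epsilon$ with degrees $O(b(v)/\epsilon)$. The best previous cost ratios were $2$ and $3$.

The ratio $(3,3b(v)+5)$ is better in both coordinates than the undirected ratio of \cite{FNR} for every $\alpha\ge4$. Theorem~\ref{t:elem}(ii) adds a cost guarantee to their degree-only result and lowers its additive term from $O(k^2)$ to $O(k)$. The case $\lambda=2$ of Theorem~\ref{t:dir} is due to \cite{FNR}, and we do not improve it.

A reduction of Nutov~\cite{Nutov} turns ratio $(\alpha,\beta(b(v)))$ for directed $k$-out-connectivity into ratio $(2\alpha,\beta(b(v))+k)$ for undirected $k$-out-connectivity. So that problem has, for example, ratio $(3,3b(v)+k+3)$.

Our cost bounds hold relative to the biset LP of Section~\ref{s:lp}, and in that sense each is best possible.

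\begin{theorem}\label{t:gap}
Let $\lambda>1$ and let $g$ be any nonnegative function. Let $\alpha<\frac{2\lambda}{\lambda-1}$ in the undirected case, and $\alpha<\frac{\lambda}{\lambda-1}$ in the directed case. There is a feasible instance in which every subgraph that meets the connectivity requirements, and has degree at most $\lambda b(v)+g(k)$ at each $v\in B$, costs more than $\alpha$ times the LP optimum.
\end{theorem}

The directed gap is that of \cite{BKN}, and we include a short proof for completeness. The undirected gap is the new one. It shows that degree bounds on non-terminals force the cost ratio above $2$, which does not happen for edge-connectivity.

\subsection{Organization}

Section~\ref{s:lp} states the LP. Section~\ref{s:alg} gives the algorithm and reduces Theorems~\ref{t:dir} and~\ref{t:elem} to statements about extreme points. Section~\ref{s:laminar} collects facts on laminar biset families. Section~\ref{s:large} treats $\lambda\ge3$ and Section~\ref{s:small} treats $\lambda<3$. Theorem~\ref{t:gap} is proved in Section~\ref{s:gap}.

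\section{Biset LP relaxation}\label{s:lp}

We use the relaxation of Frank and Jord\'an~\cite{FJ}, in the biset notation of \cite{Frank,FNR}. A \emph{biset} $\hS=(S,S^+)$ has an \emph{inner part} $S$ and an \emph{outer part} $S^+$, where $S\subseteq S^+\subseteq V$. Its \emph{boundary} is $\Gamma(\hS)=S^+\setminus S$. An undirected edge \emph{covers} $\hS$ if it joins $V\setminus S^+$ to $S$. A directed edge covers $\hS$ if it goes from $V\setminus S^+$ to $S$. Let $\delta_F(\hS)$ be the set of edges of $F$ that cover $\hS$.

In the directed case, let $f(\hS)=k-|\Gamma(\hS)|$ when $S\ne\emptyset$ and $s\notin S^+$. In the undirected case, let
\[
f(\hS)=\max\{r(u,v):u\in T\cap S,\ v\in T\setminus S^+\}-|\Gamma(\hS)|
\]
when $T\cap S$ and $T\setminus S^+$ are nonempty and $\Gamma(\hS)$ contains no terminal. All other bisets have $f(\hS)=0$. By Menger's theorem, $F$ meets the connectivity requirements exactly when $|\delta_F(\hS)|\ge f(\hS)$ for all $\hS$.

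During the algorithm, $J$ is the set of chosen edges, $E$ is the set of undecided edges, and $B$ is the set of nodes whose bounds are still enforced. Write $x(F)=\sum_{e\in F}x_e$, and let $x(v)$ be the sum of $x_e$ over the edges counted by $\deg_E(v)$. For a parameter $0<\tau\le1$, the polytope $P(E,J,B)$ consists of the vectors $x\in[0,1]^E$ such that
\begin{align*}
x(\delta_E(\hS))+|\delta_J(\hS)|&\ge f(\hS) &&\text{for every biset }\hS,\\
x(v)+\tau\deg_J(v)&\le b(v) &&\text{for every }v\in B.
\end{align*}
The \emph{biset LP} minimizes $c\cdot x$ over the initial polytope $P(E,\emptyset,B)$. The biset constraints can be separated by maximum flow computations, so an optimal extreme point of any $P(E,J,B)$ can be found in polynomial time.

\section{Iterative rounding algorithm (Theorems \ref{t:dir} and \ref{t:elem})}\label{s:alg}

Let $\lambda$ and $\alpha$ be as in the theorem being proved. Set $\tau=1$ if $\lambda\ge3$, and $\tau=1/\lambda$ otherwise.

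Each edge has two \emph{ends}, one at each end-node. In the undirected case, an end is \emph{bound} if it is at a node of $B$. In the directed case, it is bound if it is a tail and is at a node of $B$. Other ends are \emph{free}, and an edge is free if both its ends are. The \emph{excess} of $v\in B$ is
\[
\ex(v)=\deg_{E\cup J}(v)-\lambda b(v).
\]

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Algorithm} \textsc{TwoThresholds}
\begin{description}\setlength{\itemsep}{0pt}
\item[Step 1:] Start with $J=\emptyset$.
\item[Step 2:] If $E=\emptyset$, return $J$. Otherwise find a cheapest extreme point $x$ of $P(E,J,B)$.
\item[Step 3:] If some $x_e=0$, delete $e$ and go to Step 2.
\item[Step 4:] If some edge $e$ has $x_e\ge1/\alpha$, and $e$ is free or $x_e\ge\tau$, move $e$ to $J$ and go to Step 2.
\item[Step 5:] Remove a node of minimum excess from $B$ and go to Step 2.
\end{description}
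\end{minipage}}
\end{center}

Call $x$ \emph{stuck} if Step 5 is reached. Then $E\neq\emptyset$, $0<x_e<\max\{\tau,1/\alpha\}\le1$ for every edge, and $x_e<1/\alpha$ for every free edge.

\begin{theorem}[Implies Theorem~\ref{t:dir}]\label{t:dir'}
If $x$ is stuck in the directed case, then some $v\in B$ has
{\rm(i)} $\ex(v)<4$ if $\lambda\ge3$;
{\rm(ii)} $\ex(v)\le12k+2$ if $2\le\lambda<3$;
{\rm(iii)} $\ex(v)\le O(k^4\alpha^{k+1})$ if $1<\lambda<2$.
\end{theorem}

\begin{theorem}[Implies Theorem~\ref{t:elem}]\label{t:elem'}
If $x$ is stuck in the undirected case, then some $v\in B$ has
{\rm(i)} $\ex(v)<6$ if $\lambda\ge3$;
{\rm(ii)} $\ex(v)\le40k+2$ if $\lambda=2$;
{\rm(iii)} $\ex(v)\le O(k^4\alpha^{k+1})$ if $1<\lambda<2$.
\end{theorem}

Let us verify the implications. Each iteration decreases $|E|+|B|$, and the restriction of $x$ to the remaining edges is feasible for the next LP. When $e$ moves to $J$, the LP optimum falls by at least $c_ex_e\ge c_e/\alpha$. So the output meets the requirements and costs at most $\alpha$ times the initial LP optimum. A node removed in Step 5 has final degree at most $\lambda b(v)+\ex(v)$, with the excess taken at the time of removal. A node that is never removed has final degree at most $b(v)/\tau\le\lambda b(v)$. The bounds in parts (i) follow because degrees are integers.

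\subsection*{Proof ideas in Theorems \ref{t:dir'} and \ref{t:elem'}}

An extreme point is determined by a laminar biset family and some degree constraints. The obstacle, identified in \cite{Nutov,FNR}, is that one node of $B$ can lie in the boundaries of many incomparable bisets.

Several ingredients come from earlier work. Paying for those bisets with the edges at the node, chosen edges included, follows the approach of Ene and Vakilian~\cite{EV}. A higher rounding threshold for edges at bounded nodes was used for edge-connectivity in \cite{BKN,LZ}. We also use the fractional counting of Nagarajan, Ravi, and Singh~\cite{NRS}, and parity arguments that go back to Jain~\cite{Jain}.

The new part is the count that combines them. We view bisets as sets of edge ends, and separate the bisets whose outer parts avoid $B$ from the others. A subtree of the first kind passes on a surplus that depends on the values of the edges leaving it. A subtree of the second kind passes on a constant. In the critical undirected configuration, a biset is covered by two free edges of value $(1-\theta)/2$ and by an edge of value $\theta$ to a node of $B$. Either the free edges can be rounded or $\theta>1/\lambda$. Nesting this configuration gives the matching integrality gap.

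\section{Laminar biset families}\label{s:laminar}

Fix a stuck point $x$ for Sections~\ref{s:laminar}--\ref{s:small}. ``Edge'' and ``end'' refer to $E$ unless $J$ is mentioned. Let $\chi(F)\in\{0,1\}^E$ be the characteristic vector of $F$, and write
\[
\delta(\hS)=\delta_E(\hS),\qquad q(\hS)=x(\delta(\hS)),\qquad \chi_S=\chi(\delta(\hS)).
\]
Bisets are ordered by inclusion of both parts. A family is \emph{laminar} if any two incomparable members $\hR,\hS$ have $R\cap S=\emptyset$. It is \emph{strongly laminar} if they have $R\cap S^+=R^+\cap S=\emptyset$. We use the following standard consequence of uncrossing.

\begin{lemma}[{\cite[Section 4]{FNR}; see also \cite{FJW,Nutov}}]\label{l:rank}
There is a biset family $\Lset$, laminar in the directed case and strongly laminar in the undirected case, with these properties. Each $\hS\in\Lset$ has $q(\hS)=f(\hS)-|\delta_J(\hS)|\ge1$. The vectors $\chi_S$, $\hS\in\Lset$, are linearly independent. Finally,
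\begin{equation}\label{e:rank}
|E|\le|\Lset|+|B|.
\end{equation}
\end{lemma}

Thus $q(\hS)\in\{1,\dots,k\}$ and $|\Gamma(\hS)|\le k-1$ for $\hS\in\Lset$. Adding the root $\hV=(V,V)$ gives a tree $\Lset^*$ under inclusion, with $q(\hV)=0$. Let $\Cset_S$ be the set of children of $\hS$. The \emph{leaves} are the minimal members of $\Lset$.

As in \cite{Nutov,FNR}, a biset $\hS\in\Lset$ \emph{owns} $v$ if it is the minimal member with $v$ in its inner part. It \emph{shares} $v$ if $v\in\Gamma(\hS)$ and $v$ is in the outer part of no child. A \emph{$B$-owner} is a member of $\Lset$ that owns a node of $B$. There are at most $|B|$ of them.

\begin{definition}
For an undirected edge $uv\in E\cup J$, the end at $u$ is \emph{inside} $\hS$ if $u\in S^+$ and $\{u,v\}\cap S\ne\emptyset$. For a directed edge $uv\in E\cup J$, the head is inside $\hS$ if $v\in S$, and the tail is inside $\hS$ if $v\in S$ and $u\in S^+$.
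\end{definition}

In both cases, \emph{an edge covers $\hS$ if and only if exactly one of its ends is inside $\hS$}. An end inside a biset is inside all its ancestors. By laminarity or strong laminarity, no end is inside two incomparable members of $\Lset$. So each end is inside a unique minimal member of $\Lset^*$, which we say \emph{holds} it.

Let $E_S^+$ be the set of edges that cover $\hS$ and have an end held by $\hS$. Let $K_S$ be the set of edges for which $\hS$ is the minimal member of $\Lset^*$ with both ends inside. The sets $K_S$ partition $E$. For $e\in K_S$, let $j_e$ be the number of children of $\hS$ that $e$ covers. Then $j_e\le2$, and $j_e\le1$ in the directed case. Checking each edge gives
\begin{equation}\label{e:row}
\chi_S-\sum_{\hR\in\Cset_S}\chi_R=\chi(E_S^+)-\sum_{e\in K_S}j_e\,\chi(\{e\}).
\end{equation}

\begin{lemma}\label{l:ends}
\begin{itemize}
\item[\rm(i)] Let $\hY$ be a child of $\hS\in\Lset$ with $Y\cap B=S\cap B$. Then $\delta(\hS)\triangle\delta(\hY)$ has at least two edges. Each has exactly one end that is inside $\hS$ but not inside $\hY$. If that end is bound, then it is at a node of $\Gamma(\hS)\setminus Y^+$, and the other end-node is in $Y$.
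\item[\rm(ii)] If an undirected edge $uv$ covers $\hR\in\Lset$ and $v\in R$, then $uv\in E_S^+$ for the owner $\hS$ of $v$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The vectors $\chi_S$ and $\chi_Y$ differ. They cannot differ in just one coordinate, since $q(\hS)-q(\hY)$ is an integer. The second claim follows from the description of covering by ends.

Suppose that the end in question is bound and is at $v$, and let $u$ be the other end-node. In the directed case $u\in S$ by definition. In the undirected case $v\notin Y$, hence $v\notin S$, and again $u\in S$. So the end at $u$ is inside $\hS$, and therefore also inside $\hY$. This gives $u\in Y$. As the end at $v$ is not inside $\hY$, we get $v\notin Y^+$, and hence $v\in\Gamma(\hS)$.

(ii) We have $\hS\subseteq\hR$, so $u\notin S^+$. No child of $\hS$ has $u$ or $v$ in its inner part.
\end{proof}

Let $F(v,S)$ be the set of edges of $E\cup J$ from $v$ to $S$. If $\hS$ shares $v$, then $\hS$ holds the end at $v$ of each of them.

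\begin{lemma}\label{l:bundle}
Let $\hS\in\Lset$, and suppose that $F(v,S)$ contains no edge of $J$.
\begin{itemize}
\item[\rm(i)] If $v\in\Gamma(\hS)$, then $x(F(v,S))\ge1$, and so $|F(v,S)|\ge2$.
\item[\rm(ii)] In the undirected case, if $v\notin S^+\cup T$, then $x(F(v,S))\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
The constraint of $\hS$ is tight. In (i), passing to $(S,S^+\setminus\{v\})$ raises its right side by $1$ and its left side by $x(F(v,S))$. In (ii), passing to $(S,S^+\cup\{v\})$ lowers the two sides by these amounts.
\end{proof}

The next lemma is a form of the count of \cite{NRS}; see also \cite{CR}. The multiplier $\mu$ appears in \cite{FNR}.

\begin{lemma}\label{l:count}
Let $\mu\ge1$ be an integer and $A\subseteq E$. Put $a_e=2$ for $e\in A$ and $a_e=1$ otherwise. For $\hS\in\Lset^*$ let
\begin{equation}\label{e:t}
t(\hS)=\mu x(E_S^+)+\sum_{e\in K_S}(a_e-\mu j_ex_e)
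=a(K_S)+\mu\Bigl(q(\hS)-\sum_{\hR\in\Cset_S}q(\hR)\Bigr).
\end{equation}
If $a_e>\mu j_ex_e$ for all $e\in K_S$, then $t(\hS)$ is a positive integer. Moreover,
\[
\sum_{\hS\in\Lset^*}(t(\hS)-1)<|A|+|B|.
\]
\end{lemma}
\begin{proof}
The two expressions agree by \eqref{e:row}, and the second is an integer. The first is positive because $E_S^+\cup K_S\ne\emptyset$. For $\hS\in\Lset$ this follows from linear independence. For the root, $K_V$ contains every edge that covers a maximal member of $\Lset$, and $K_V=E$ if $\Lset=\emptyset$. The second expression sums to $|E|+|A|$ over $\Lset^*$, so \eqref{e:rank} gives the last claim.
\end{proof}

Every free edge has $j_ex_e<1$. Applying the lemma with $\mu=1$ and $A=\emptyset$ therefore shows that $B\ne\emptyset$.

\section{Proof of Theorems \ref{t:dir'} and \ref{t:elem'} for $\lambda\ge3$}\label{s:large}

Here $\tau=1$. Place tokens as follows, with $p=2$ in the directed case and $p=4$ in the undirected case.
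\begin{itemize}\setlength{\itemsep}{0pt}
\item Each free end of an edge in $E$ gets one token.
\item Each bound end of an edge $e\in E$ gets $\lambda x_e$ tokens.
\item Each bound end of an edge in $J$ gets $\lambda-1\ge2$ tokens.
\item Each $B$-owner gets $p$ tokens.
\end{itemize}

\begin{lemma}\label{l:tokens}
If there are more than $2|\Lset|$ tokens, then some $v\in B$ has $\ex(v)<p+2$.
\end{lemma}
\begin{proof}
There are $2|E|-\sum_{v\in B}\deg_E(v)$ free ends. By the degree constraint, the bound ends at $v$ have at most $\lambda b(v)-\deg_J(v)$ tokens. So the total is at most $2|E|+p|B|-\sum_{v\in B}\ex(v)$. By \eqref{e:rank} it exceeds $2|E|-2|B|$. Hence $\sum_{v\in B}\ex(v)<(p+2)|B|$.
\end{proof}

We will move some tokens. After the moves, the tokens at an end belong to the biset that holds it. The \emph{surplus} $\sigma(\hS)$ of $\hS\in\Lset$ is the number of tokens in its subtree, minus two for each biset in that subtree.

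Call $\hS\in\Lset$ \emph{white} if $S^+\cap B=\emptyset$, and \emph{black} otherwise. All ends inside a white biset are free. A black biset with no black child owns or shares a node of $B$.

\subsection{Directed graphs (Part (i) of Theorem \ref{t:dir'})}

Call an edge \emph{small} if $x_e<1/\lambda$, and \emph{large} if $x_e>1-1/\lambda$. A large edge is not free. Let $E_S^-=\{e\in K_S:j_e=1\}$. The biset $\hS$ holds the heads of $E_S^+$ and the tails of $E_S^-$. The following lemma will also be used for $2\le\lambda<3$.

\begin{lemma}\label{l:two}
Let $\hS\in\Lset$ in the directed case.
\begin{itemize}
\item[\rm(i)] $x(E_S^+)-x(E_S^-)$ is an integer, and $|E_S^+\cup E_S^-|\ge2$.
\item[\rm(ii)] Suppose that each biset in the subtree of $\hS$ holds exactly two ends, and no large edge has its head inside $\hS$. Then no small edge has its head inside $\hS$.
\end{itemize}
\end{lemma}
\begin{proof}
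Part (i) follows from \eqref{e:row}, linear independence, and $0<x_e<1$.

For (ii), use induction on the subtree. An edge $e$ whose head is held by $\hS$ belongs to $E_S^+$, by (i). Let $e'$ be the other edge of $E_S^+\cup E_S^-$. If $e'\in E_S^+$, then $x_e=1-x_{e'}\ge1/\lambda$. If $e'\in E_S^-$, then $x_e=x_{e'}$, and the head of $e'$ is inside a child, so induction applies.
\end{proof}

On each large edge, move one token from the tail to the head. The tail keeps more than $\lambda-2\ge1$ tokens. We record three facts.

\begin{itemize}
\item[(D1)] \emph{If $F$ is a set of non-free edges with $x(F)\ge1$, then their tails have at least two tokens.} This is clear if $F$ has two large edges. Otherwise the tails have at least $\lambda-1$ tokens.
\item[(D2)] \emph{Each $\hS\in\Lset$ gets at least one token from ends of edges in $E$.} If it holds no free end, then $E_S^+=\emptyset$ and $x(E_S^-)\ge1$, so (D1) applies.
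\item[(D3)] \emph{A white biset $\hW$ has $\sigma(\hW)\ge0$. If a small or large edge covers it, then $\sigma(\hW)\ge1$.} Each biset in the subtree holds at least two ends, each with one or two tokens. So $\sigma(\hW)$ is a nonnegative integer. If it is zero, then both hypotheses of Lemma~\ref{l:two}(ii) hold.
\end{itemize}

\begin{lemma}\label{l:black-dir}
Every black biset $\hS$ has $\sigma(\hS)\ge1$.
\end{lemma}
\begin{proof}
We use induction. We must collect three tokens from $\hS$ itself and from the surpluses of its children. By (D2), this is possible if $\hS$ is a $B$-owner, has two black children, or holds a bound end of an edge in $J$. Assume that none of these holds.

Suppose that $\hS$ shares some $v\in B$, and let $F=F(v,S)$. By Lemma~\ref{l:bundle} and (D1), the tails of $F$ give two tokens. A black child, if there is one, gives the third. So assume that there is none. If $F$ has no large edge, then its tails give $\lambda x(F)\ge3$ tokens. If $F$ has a large edge, then either $\hS$ holds its head, or it covers a white child and (D3) applies. Either way we get the third token.

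Now suppose that $\hS$ shares no node of $B$. Then it has exactly one black child $\hY$, and $S^+\cap B=Y^+\cap B$. This child gives one token. If $E_S^-$ has no small non-free edge, then each edge of $E_S^+\cup E_S^-$ gives at least one token, and Lemma~\ref{l:two}(i) finishes the proof. Otherwise take such an edge. Its tail is at a node of $Y^+$, so the child that it covers is white. Then (D3) and (D2) give one token each.
\end{proof}

All surpluses are nonnegative. The root $\hV$ holds the tails of $K_V\neq\emptyset$, which have a positive number of tokens. So there are more than $2|\Lset|$ tokens, and Lemma~\ref{l:tokens} gives Theorem~\ref{t:dir'}(i).

\subsection{Undirected graphs (Part (i) of Theorem \ref{t:elem'})}

By the choice of $\alpha$,
\begin{equation}\label{e:free}
1-2x_e>1/\lambda\qquad\text{for every free edge }e.
\end{equation}

Let $e$ be a non-free edge that covers a maximal white biset $\hW$. Its end inside $\hW$ is free and its other end is bound, so $e$ determines $\hW$. Call $e$ \emph{short} if its bound end is inside the parent of $\hW$ in $\Lset^*$, and \emph{long} otherwise. Let $H$ be the set of long edges with $x_e=1/2$. Make the following moves.
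\begin{itemize}\setlength{\itemsep}{0pt}
\item On a short edge, move all tokens of the bound end to the free end.
\item On a long edge with $x_e>1/2$, move one token from the bound end to the free end.
\item On an edge of $H$, move one token from the bound end to a common pool.
\end{itemize}
The last two moves are possible since $\lambda/2>1$.

Call $\hS\in\Lset$ \emph{special} if $\chi_S$ plus some linear combination of the vectors of its proper descendants is supported on $H$. Choose one such vector for each special biset. These vectors are triangular in the $\chi_S$, hence linearly independent. So there are at most $|H|$ special bisets, and we give each of them one token from the pool.

For an edge $e$ that covers a maximal white biset, define
\[
w(e)=\begin{cases}1+(\lambda-2)x_e&\text{if $e$ is short},\\ \lceil2x_e\rceil-2x_e&\text{otherwise.}\end{cases}
\]
Thus $w(e)\ge0$, and $w(e)$ is $1-2x_e$ plus the number of tokens moved to the free end. For a set $F$ of such edges, none of them short,
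\begin{equation}\label{e:parity}
w(F)\equiv-2x(F)\pmod 1,\qquad\text{and}\qquad w(F)=0\ \text{ only if }\ F\subseteq H.
\end{equation}

\begin{lemma}\label{l:white}
Every maximal white biset $\hW$ has $\sigma(\hW)\ge\max\{1,w(\delta(\hW))\}$.
\end{lemma}
\begin{proof}
Suppose that the subtree has $m$ bisets and that $i$ edges have both ends inside $\hW$. These edges are free. Summing \eqref{e:t} over the subtree, with $\mu=1$ and $A=\emptyset$, gives $i+q(\hW)\ge m$. Before the moves, the number of tokens in the subtree was therefore
\[
2i+|\delta(\hW)|\ge2m+\sum_{e\in\delta(\hW)}(1-2x_e).
\]
So $\sigma(\hW)\ge w(\delta(\hW))$, even without tokens from the pool. If $w(\delta(\hW))<1$, then $\delta(\hW)$ has no short edge, and \eqref{e:parity} gives $\delta(\hW)\subseteq H$. In that case $\hW$ is special and has one more token.
\end{proof}

\begin{lemma}\label{l:black}
Every black biset $\hS$ has $\sigma(\hS)\ge2$.
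\end{lemma}
\begin{proof}
We use induction. Define the \emph{supply} of $\hS$ to be its own tokens plus the surpluses of its white children. We need supply $4$ if $\hS$ has no black child, supply $2$ if it has one, and nothing otherwise. So we may assume that $\hS$ has at most one black child and is not a $B$-owner. Then any node of $S\cap B$ lies in the inner part of the black child.

We bound the supply in two ways.

\emph{By units.} A \emph{unit} is a white child of $\hS$ or a free end held by $\hS$. Each unit contributes at least one token.

\emph{By edges.} An edge contributes the tokens at its ends held by $\hS$, plus $w(e)$ for each white child that it covers. Call a non-free edge \emph{local} if both its ends are inside $\hS$ and neither is inside a black child. A local edge has an end-node in $S\setminus B$. Either it is a short edge covering a white child, or $\hS$ holds both its ends. Hence
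\begin{equation}\label{e:local}
\text{a local edge $e$ contributes at least }1+x_e.
\end{equation}

Neither count includes tokens from $J$, or the token that $\hS$ has if it is special.

\medskip\noindent\textbf{Case 1: $\hS$ has no black child.}
We first get one token from $\delta(\hS)$ or from the pool. This is clear if $E_S^+\ne\emptyset$, since $S\cap B=\emptyset$. Otherwise each edge of $\delta(\hS)$ covers a white child and is not short. By \eqref{e:parity}, either $w(\delta(\hS))\ge1$ or $\hS$ is special.

The biset $\hS$ shares some $v\in B$. If $F(v,S)$ contains no edge of $J$, then it consists of at least two local edges of total value at least $1$. By \eqref{e:local} they contribute three more tokens.

Otherwise an edge of $J$ gives two tokens, and we are done if there are two units. A leaf holds at least two free ends. So the remaining possibility is that the only unit is a white child $\hW$. Then $\delta(\hS)\subseteq\delta(\hW)$, and the inclusion is strict by linear independence. An edge of $\delta(\hW)\setminus\delta(\hS)$ has an end held by $\hS$, which must be bound. This edge is local, and the supply is at least $1+2+1$.

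\medskip\noindent\textbf{Case 2: $\hS$ has one black child $\hY$ and shares a node of $B$.}
Consider any $v\in B$ shared by $\hS$, and let $F=F(v,S)$. We are done if $F$ contains an edge of $J$. Otherwise $x(F)\ge1$.

Let $F_Y=F(v,Y)$. The edges of $F\setminus F_Y$ are local. An edge $e\in F_Y$ is not short. Indeed, if it covers a maximal white biset, then the parent of that biset is contained in $\hY$, while $v\notin Y^+$. So its end at $v$, which is held by $\hS$, has lost at most one token, and has lost none if $x_e<1/2$. Since $3x_e-1\ge x_e$ for $x_e\ge1/2$, this end still has at least $x_e$ tokens. If $F\ne F_Y$, then \eqref{e:local} shows that $F$ contributes at least $1+x(F)\ge2$.

So let $F=F_Y$. The node $v\in\Gamma(\hS)$ is not a terminal, so Lemma~\ref{l:bundle}(ii) for $\hY$ gives $x(F)=1$. If at most one of the ends of $F$ at $v$ has lost a token, then these ends have at least $\lambda-1\ge2$ tokens. Otherwise $F$ consists of two edges of $H$, and these ends have $\lambda-2\ge1$ tokens.

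We may thus assume that this last outcome occurs for every $v\in B$ shared by $\hS$. We have one token from bound ends, and any unit gives a second. Suppose that there is no unit. By Lemma~\ref{l:ends}(i), each edge of $\delta(\hS)\triangle\delta(\hY)$ then lies in $F(v,S)$ for some shared $v\in B$. So $\chi_S-\chi_Y$ is supported on $H$, and $\hS$ gets its second token from the pool.

\medskip\noindent\textbf{Case 3: $\hS$ has one black child $\hY$ and shares no node of $B$.}
Now $S^+\cap B=Y^+\cap B$. Let
\[
U=\delta(\hS)\setminus\delta(\hY),\qquad M=\delta(\hY)\setminus\delta(\hS).
\]
By Lemma~\ref{l:ends}(i), $|U\cup M|\ge2$, and each edge of $U\cup M$ has a free end that is inside $\hS$ but not inside $\hY$. So either there are two units and we are done, or the only unit is a white child $\hW$ and $U\cup M\subseteq\delta(\hW)$. Assume the latter, and put $D=\delta(\hW)\setminus(U\cup M)$.

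An edge of $D$ has an end held by $\hS$. This end is bound, so the edge is short. Each edge of $M$ is free or short. No edge of $U$ is short. We have
\begin{equation}\label{e:UM}
\chi_W+\chi_S-\chi_Y=2\chi(U)+\chi(D),\qquad
\chi_W-\chi_S+\chi_Y=2\chi(M)+\chi(D).
\end{equation}
In particular, $2x(U)+x(D)$ and $2x(M)+x(D)$ are integers. The child $\hW$ supplies at least $w(U)+w(M)+w(D)$, which is enough if $\delta(\hW)$ has two short edges. Two possibilities remain.

Suppose that $D=\emptyset$. Then $M\neq\emptyset$ by \eqref{e:UM} and linear independence. Either $M$ has a short edge, or $w(M)$ is a positive integer by \eqref{e:free} and \eqref{e:parity}. So $w(M)\ge1$. By \eqref{e:parity}, either $w(U)\ge1$ or $U\subseteq H$. In the latter event $\hS$ is special by \eqref{e:UM}. Thus the supply is at least $2$.

Suppose finally that $D=\{e\}$ and all edges of $M$ are free. By \eqref{e:parity},
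\[
w(U)\equiv w(M)\equiv x_e\pmod1.
\]
Hence $w(U)\ge x_e$ and $M\ne\emptyset$. If $w(M)\ge1$, then $w(M)+w(e)\ge2$. Otherwise $x_e=w(M)>1/\lambda$ by \eqref{e:free}, and
\[
w(U)+w(M)+w(e)\ge2x_e+1+(\lambda-2)x_e=1+\lambda x_e>2.\qedhere
\]
\end{proof}

Every maximal member of $\Lset$ has positive surplus, so there are more than $2|\Lset|$ tokens. This also holds when $\Lset=\emptyset$, since $E\ne\emptyset$. Lemma~\ref{l:tokens} gives Theorem~\ref{t:elem'}(i).

\section{Proof of Theorems \ref{t:dir'} and \ref{t:elem'} for $\lambda<3$}\label{s:small}

Here $\tau=1/\lambda$, so $\lambda x(v)+\deg_J(v)\le\lambda b(v)$. Consequently,
\begin{equation}\label{e:excess}
\ex(v)\ \le\ \text{the number of edges $e\in E$ with a bound end at $v$ and $x_e<1/\lambda$.}
\end{equation}

Each proof below chooses a family $\Mset\subseteq\Lset$ of \emph{seeds} that includes all $B$-owners. A member of $\Lset$ is \emph{marked} if its subtree contains a seed. A marked biset $\hS$ is \emph{quiet} if it is not a seed, has exactly one marked child $\hY$, and satisfies $S^+\cap B=Y^+\cap B$. The other marked bisets are \emph{active}. The next lemma uses the size of the boundaries in the same way as the structural lemma of \cite{FNR}.

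\begin{lemma}\label{l:active}
At most $2k|\Mset|$ bisets are active.
\end{lemma}
\begin{proof}
At most $2|\Mset|$ members of $\Lset$ are seeds or have two or more marked children. The remaining marked bisets form paths of the tree, each directly above one of these members. Going up from that member along the path, $S\cap B$ does not change, because all $B$-owners are seeds. Boundaries have at most $k-1$ nodes, so $S^+\cap B$ grows at most $k-1$ times.
\end{proof}

\begin{lemma}\label{l:leaves}
If $\Lset$ has at most $\ell|B|$ leaves, then some $v\in B$ has $\ex(v)\le4k(\ell+1)+2$.
\end{lemma}
\begin{proof}
Take the leaves and the $B$-owners as seeds. Every member of $\Lset$ is then marked. A quiet biset has only one child, so it holds at least two free ends by Lemma~\ref{l:ends}(i). Hence at least $2|\Lset|-4k(\ell+1)|B|$ ends are free. By \eqref{e:rank}, at most $(4k(\ell+1)+2)|B|$ ends are bound. Now use \eqref{e:excess}.
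\end{proof}

\subsection{Directed graphs with $2\le\lambda<3$ (Part (ii) of Theorem \ref{t:dir'})}

Since $\tau\le1/\alpha=1-1/\lambda$, no edge is large. Each member of $\Lset$ holds at least two ends, and there are at most $2|\Lset|+2|B|$ ends. Take as seeds the $B$-owners and the members of $\Lset$ that hold three or more ends. There are at most $3|B|$ seeds, and so at most $6k|B|$ active bisets. These bisets and $\hV$ together hold at most $(12k+2)|B|$ ends.

By \eqref{e:excess}, it suffices to show that they hold the tail of every small non-free edge $e$. By Lemma~\ref{l:two}(ii), the head of $e$ is inside no unmarked biset, so neither is its tail. Suppose that the tail is held by a quiet biset $\hS$. As $\hS$ holds only two ends, $e\in E_S^-$. The child that $e$ covers must be the marked child $\hY$. This is impossible, since the tail is at a node of $S^+\cap B\subseteq Y^+$.

\subsection{Undirected graphs with $\lambda=2$ (Part (ii) of Theorem \ref{t:elem'})}

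All edges have $x_e<1/2$, and free edges have $x_e<1/4$. Apply Lemma~\ref{l:count} with $\mu=1$ and $A=\emptyset$. All values $t(\hS)$ are at least $1$, so their sum over the $B$-owners is at most $2|B|$. Hence the sum of $x(E_S^+)$ over the $B$-owners is at most $2|B|$.

Now let $A=\{e:j_e=2,\ x_e\ge1/4\}$. An edge of $A$ is not free, and each of its end-nodes is in the inner part of a biset that it covers. By Lemma~\ref{l:ends}(ii), it lies in $E_S^+$ for a $B$-owner $\hS$. Thus $|A|\le8|B|$.

Apply Lemma~\ref{l:count} again, with this $A$ and $\mu=2$. Every edge has $a_e>2j_ex_e$, so all values $t(\hS)$ are at least $1$. A leaf has $t(\hS)\ge2q(\hS)\ge2$. So there are at most $9|B|$ leaves, and Lemma~\ref{l:leaves} gives a node of excess at most $40k+2$.

\subsection{The range $1<\lambda<2$ (Part (iii) of both theorems)}

Let $C=\lambda/(\lambda-1)>2$. Then $\alpha=C$ in the directed case and $\alpha=2C$ in the undirected case. Every edge has $x_e<1/\lambda=1-1/C$. By Lemma~\ref{l:leaves}, it suffices to show that $\Lset$ has $O(k^3\alpha^{k+1})|B|$ leaves.

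Let $A$ be the set of edges with $x_e\ge1/\alpha$ that cover a $B$-owner. Since $q\le k$, we have $|A|\le\alpha k|B|$. Apply Lemma~\ref{l:count} with this $A$ and $\mu=1$. Every edge satisfies
\begin{equation}\label{e:summand}
a_e-j_ex_e>1/C.
\end{equation}
This is clear if $j_e\le1$ or $e\in A$. Otherwise $e$ is undirected, and by Lemma~\ref{l:ends}(ii) it is free or covers a $B$-owner. In both situations $x_e<1/\alpha$, so $1-2x_e>1-1/C>1/C$.

Take as seeds the $B$-owners and all $\hS\in\Lset$ with $t(\hS)\ge2$ or $K_S\cap A\ne\emptyset$. There are at most $2(|A|+|B|)$ seeds, and so $O(\alpha k^2)|B|$ active bisets.

\begin{lemma}\label{l:mass}
Suppose that $\hS\in\Lset$ is not a seed. Let $\Dset$ be any set of children $\hR$ with $R^+\cap B=S^+\cap B$, and put $\Delta=q(\hS)-\sum_{\hR\in\Dset}q(\hR)$. Then
\[
\sum_{\hR\in\Cset_S\setminus\Dset}q(\hR)\le C\Delta.
\]
\end{lemma}
\begin{proof}
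Let $m=|K_S|$. Since $t(\hS)=1$, the left side equals $\Delta+m-1$ by \eqref{e:t}. This settles the case $m\le1$.

Let $m\ge2$. By \eqref{e:t} and \eqref{e:summand}, we have $m<C$, and each $e\in K_S$ has $1-j_ex_e<1-1/C$. Hence $x_e>1/\alpha$. So $e$ has a bound end, at a node $v\in S^+\cap B$. Also $e$ covers no $B$-owner, because $e\notin A$.

If $e$ covers a child $\hR$, then $v\notin R^+$. This is immediate in the directed case and follows from Lemma~\ref{l:ends}(ii) in the undirected case. So no edge of $K_S$ covers a member of $\Dset$. The sets $\delta(\hR)$, $\hR\in\Dset$, are therefore disjoint subsets of $\delta(\hS)$. By linear independence they do not exhaust it, so $\Delta\ge1$. Thus $\Delta+m-1\le m\Delta\le C\Delta$.
\end{proof}

We claim that the subtree of an unmarked biset $\hS$ has at most $C^iq(\hS)$ leaves, where $i=|S^+\cap B|$. This is true for a leaf. Otherwise let $\Dset$ consist of all children with $R^+\cap B=S^+\cap B$. By induction and Lemma~\ref{l:mass}, the number of leaves is at most
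\[
C^i\sum_{\hR\in\Dset}q(\hR)+C^{i-1}\sum_{\hR\in\Cset_S\setminus\Dset}q(\hR)\le C^iq(\hS).
\]
An unmarked biset has $S\cap B=\emptyset$, so $i\le k-1$. Every marked leaf is a seed. It remains to show that the sum of $q$ over the maximal unmarked bisets is $O(\alpha^2k^3)|B|$. We group these bisets by their parents.

By \eqref{e:t} and \eqref{e:summand}, the sum of $q$ over the children of any $\hS\in\Lset^*$ is at most
\[
q(\hS)+2|K_S|\le k+2Ct(\hS).
\]
By Lemma~\ref{l:count}, these bounds total $O(\alpha^2k^3)|B|$ over $\hV$ and the active bisets.

For a quiet biset $\hS$ with marked child $\hY$, Lemma~\ref{l:mass} bounds the sum over its unmarked children by $C(q(\hS)-q(\hY))$. Along a maximal path of quiet bisets this telescopes to at most $Ck$. Each such path lies directly above a different active biset. So the quiet parents also account for $O(\alpha^2k^3)|B|$. This completes the proofs of Theorems~\ref{t:dir'} and~\ref{t:elem'}.

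\section{Proof of Theorem \ref{t:gap}}\label{s:gap}

Put $h=2$ in the undirected case and $h=1$ in the directed case. Since $\alpha<h/(1-1/\lambda)$, we can choose a rational $\theta\in(0,1/\lambda)$, then $\rho\in(\lambda\theta,1)$, and then an integer $d\ge1$, so that
\begin{equation}\label{e:gap}
h\,\frac{1-\rho^d}{1-\theta}>\alpha.
\end{equation}
Let $k=2d-1$ in the undirected case and $k=1$ in the directed case. Choose an integer $N\ge3$ with
\begin{equation}\label{e:N}
\lambda(\theta N+3)+g(k)+1\le\rho N,
\end{equation}
and let $n=N^d$.

An \emph{interval of height $i$}, for $0\le i\le d$, is an interval $[jN^i,(j+1)N^i]\subseteq[0,n]$ with $j$ an integer. If $i\ge1$, its $N-1$ \emph{division points} split it into $N$ \emph{parts} of height $i-1$.

Both instances have nodes $0,\dots,n$ and $n$ \emph{rim edges} $(j-1,j)$ of cost $1$. Each interval $I$ of positive height has a further node $u_I$, its \emph{hub}, with a \emph{spoke} to each division point of $I$. The set $B$ consists of the hubs, and $b(u_I)=\lceil\theta N\rceil+2$. All edges other than rim edges, including those added below, have cost $0$.

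Fix a subgraph $F$ that meets the connectivity requirements and the relaxed degree bounds. An interval is \emph{broken} if one of its rim edges is missing from $F$. In both cases we will prove that
\begin{equation}\label{e:broken}
\text{each interval $I$ of positive height has at most $\deg_F(u_I)+1$ broken parts.}
\end{equation}
By \eqref{e:N} and induction on the height, $F$ then misses at most $(\rho N)^d$ rim edges, and so costs at least $(1-\rho^d)n$. We will also give an LP solution of cost $(1-\theta)n/h$. The theorem then follows from \eqref{e:gap}.

\subsection{Undirected graphs}

Identify $n$ with $0$, so that the rim is a cycle. The rim nodes are the terminals. Join each hub by a \emph{link} to each endpoint of its interval; the hub of height $d$ has one link. If $I$ has height $i$ and left endpoint $a$, set $r(z,a)=2i-1$ for each division point $z$ of $I$. Other pairs have requirement $0$.

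Let $x_e$ be $1$ on links, $\theta$ on spokes, and $(1-\theta)/2$ on rim edges. The degree constraints hold. Consider $I$, $i$, $z$, and $a$ as above. We send flow from $z$ to $a$ in three ways.
\begin{itemize}\setlength{\itemsep}{0pt}
\item For each $1\le j<i$, the links of the hubs of height $j$ form a cycle through $z$ and $a$. Send one unit each way around it.
\item Send $(1-\theta)/2$ each way around the rim.
\item Send $\theta$ along the path $z,u_I,a$.
\end{itemize}
The total is $2i-1$. Each edge $e$ carries at most $x_e$, and each hub carries at most $1$. So $x(\delta_E(\hS))+|\Gamma(\hS)|\ge2i-1$ for every biset that separates $z$ from $a$ and has only hubs in its boundary. Thus $x$ is feasible. The instance is also integrally feasible: take the rim and all links.

To prove \eqref{e:broken}, choose one missing rim edge in each broken part of $I$. Let $e,e'$ be consecutive chosen edges, and let $Z$ be the set of rim nodes of $I$ between them. Then $Z$ contains a division point $z$ of $I$ and no endpoint of $I$.

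Delete the $2(i-1)$ hubs of heights $1,\dots,i-1$ whose intervals contain $e$ or $e'$. Every other hub of height less than $i$ has all or none of its neighbors in $Z$. Among hubs of height at least $i$, only $u_I$ has a neighbor in $Z$. If $F$ had no spoke from $u_I$ to $Z$, the deleted hubs would separate $z$ from $a$ in $F$, contrary to $r(z,a)=2i-1$. The sets $Z$ of different consecutive pairs are disjoint, and \eqref{e:broken} follows.

For any fixed $\lambda$, taking $d=2$, $\rho=2\lambda\theta$, and $\theta<1/(4\lambda^2)$ shows that the gap exceeds $2$ already when $k=3$.

\subsection{Digraphs}

Keep $0$ and $n$ distinct, and let $s=0$. Direct the rim from $0$ to $n$, and direct the spokes away from their hubs. Add a link from $0$ to $n$, and a link from the right endpoint of each interval of positive height to its hub. The rim and the links form a feasible solution.

Let $x_e$ be $1$ on links, $\theta$ on spokes, and $1-\theta$ on rim edges. The degree constraints hold. Since $k=1$, it remains to check that each nonempty set $S$ with $0\notin S$ is entered by value at least $1$. If $S$ contains $n$ or consists only of hubs, then a link enters it. Otherwise choose a rim node $z\in S$ divisible by the highest possible power of $N$. It is a division point of an interval $I=[a,a']$ with $a'\notin S$. The path $a',u_I,z$ contributes at least $\theta$, and the rim contributes at least $1-\theta$.

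Finally, suppose that a part of $I$ ends at a division point $z$ and has a missing rim edge $(j-1,j)$. Consider the nodes $j,\dots,z$ together with the hubs of all intervals whose right endpoint is among them. The only edges entering this set are the missing edge and the spoke $u_Iz$. So $F$ contains that spoke. This accounts for every broken part of $I$ except possibly the rightmost part, and proves \eqref{e:broken}.

\section{Conclusion}

Up to an additive degree term depending only on $k$ and $\lambda$, the best cost ratio $\alpha$ relative to the biset LP is given by $1/\alpha+1/\lambda=1$ for directed $k$-out-connectivity. For element-connectivity it is given by $2/\alpha+1/\lambda=1$, except possibly when $2<\lambda<3$. In that range we have proved the lower bound, but our upper bound is only $4$. It also remains open whether the additive term can be made independent of $k$ for some $\lambda<3$.

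\end{document}
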